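# Supercongruences for generalized Verlinde formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace of a Riemann surface automorphism of prime power order on genus $g$ conformal blocks is shown to agree with an explicit rational number, up to a root of unity, modulo a power of $1-\zeta$ that grows linearly with $g$. This holds in every rational conformal field theory, whereas the known general congruence involves only the first power. For odd prime order the rate of growth is optimal within a factor of three. The result is applied to cyclic covers of the sphere and to modular curves. An identity between twisted dimensions conjectured by Varga is proved when the global dimension is prime to 11, and disproved in general.

---

The modular matrices $S$ and $T$ of a Rational Conformal Field Theory (RCFT) obey strong arithmetic constraints, which are a basic tool in the classification of these theories. The best known comes from Verlinde's formula [1] for the dimension of the space of genus $g$ conformal blocks,

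$$\dim\mathcal V_g(b_1,\dots,b_r)=\sum_q S_{0q}^{2-2g}\prod_{i=1}^r\frac{S_{qb_i}}{S_{0q}}. \tag{1}$$

Below, an RCFT enters only through its modular tensor category, which need not be unitary. We write $\rho$ for the representation of $SL(2,\mathbb Z)$ generated by $S$ and $T$, $\theta_q=e^{2\pi ih_q}$ for the twists, and $t_q=e^{2\pi i(h_q-c/24)}$ for the entries of $T$. For an abstract category we fix rational representatives of $c$ and $h_q$, with $h_0=0$. These define fractional powers of $T$.

Following work with Vecsernyés [2], Bantay [3] extended (1) to traces of mapping classes of finite order. For $A=\begin{pmatrix}a&*\\ n&k\end{pmatrix}\in SL(2,\mathbb Z)$ with $n>0$, put $\Lambda(a/n)=T^{-a/n}\rho(A)T^{-k/n}$. This matrix depends only on $a/n$ mod 1. The twisted dimensions are

$$\mathcal D_g(x_1,\dots,x_r)=\sum_qS_{0q}^{2-2g}\prod_{i=1}^r\frac{\Lambda_{q0}(x_i)}{S_{0q}}. \tag{2}$$

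Let $\gamma$ be an automorphism of order $N$ of a closed Riemann surface $\Sigma$ of genus $g$. Its signature $(g^*;n_1,\dots,n_r)$ consists of the genus of $\Sigma/\gamma$ and the orders of the non-trivial stabilizers. Near the $i$-th exceptional orbit, $\gamma^{N/n_i}$ is a rotation by $2\pi k_i/n_i$. One can choose inverses $a_i$ of $k_i$ mod $n_i$ with $\sum a_i/n_i=0$. The generalized Verlinde formula expresses the trace of $\gamma$ on $\mathcal V_g$, up to the phase inherent in a projective action, as

$$\mathcal D(\gamma)=\mathcal D_{g^*}\Big(\frac{a_1}{n_1},\dots,\frac{a_r}{n_r}\Big). \tag{3}$$

(We label this quantity by the Seifert invariants $a_i/n_i$ of the mapping torus, while [3, 4] use the monodromies $k_i/n_i$. The opposite orientation convention replaces $\gamma$ by $\gamma^{-1}$.)

Varga [4] worked out (3) for families of algebraic curves and for some modular curves. He derived congruences from the fact that these traces form a character. For $N=p$ prime and $\zeta=e^{2\pi i/N}$, his relation is equivalent to

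$$\operatorname{Tr}\gamma\equiv\dim\mathcal V_g\pmod{1-\zeta}. \tag{4}$$

More is known in special theories. The traces for WZW models were studied by Andersen [5]. Quantum group invariants of periodic 3-manifolds satisfy congruences modulo ideals containing $p$ [6]. For the $SO(3)$ theory at a $p$-th root of unity, Cochran–Melvin and Gilmer–Masbaum proved divisibility by high powers of $1-\zeta$ [7]. For arbitrary theories, rotations of the sphere with insertions are described by the indicators of Ng and Schauenburg [8]. We know of no earlier congruence for a fixed order $N$, valid in all theories, whose modulus grows with the genus.

This note proves such a congruence. Its source is the homological stability of mapping class groups. The idea of comparing different genera through the handle element is taken from Teleman [9], who works in characteristic zero with an invertible handle element. We work modulo powers of $p$, where it need not be invertible, and use K-theory. The restriction of the Pontryagin–Thom map to cyclic actions goes back to Madsen and Tillmann; see [10] for this and for recent computations in generalized cohomology.

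To state the result, let $g\ge2$, $N=p^e>1$, $n_i=p^{e_i}$ and $\varphi=p^{e-1}(p-1)$. Let $v$ be a $p$-adic valuation on $\overline{\mathbb Q}$ with $v(p)=1$, so that $v(1-\zeta)=1/\varphi$. The numbers $\omega_q=S_{0q}^{-2}$ are algebraic integers, and $\omega_0$ is the global dimension. By analogy with finite groups, we say that $q$ has *defect zero* if $v(\omega_q)=0$, and we denote the set of these primaries by $I_0$.

Let $\sigma$ be the cyclotomic Galois automorphism that fixes roots of unity of $p$-power order and is inverse to $\xi\mapsto\xi^p$ on those of order prime to $p$. Put

$$E=\sum_{q\in I_0}S_{0q}^{2-2g^*}\prod_{i=1}^r\frac{\sigma^{e_i}(S_{0q})}{S_{0q}}, \tag{5}$$

$$\tau=\max_{0\le j\le g/2}\ \min\Big(j\varphi,\ \Big\lfloor\frac{g-2j}{3}\Big\rfloor+1\Big)\;>\;\frac{\varphi\,(g+1)}{3\varphi+2}-\frac23 . \tag{6}$$

Here $j$ is an integer, and the inequality follows by taking $j=\lceil (g+1)/(3\varphi+2)\rceil$.

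**Theorem.** *The following hold in every RCFT.*

1. *The number $E$, which depends only on the signature, is rational and $p$-integral. There is a root of unity $u$ such that*
$$v\big(\mathcal D(\gamma)-uE\big)\ge\tau/\varphi . \tag{7}$$
*If $p\ge5$ and $I_0\neq\emptyset$, then $c$ is $p$-integral and $u=\exp\big(2\pi i\,\tilde c\sum k_i/n_i\big)$, where $\tilde c$ is an integer congruent to $c/24$ mod $N$. If $v(\omega_0)=0$, then $\mathcal D(\gamma)=uE$.*

2. *Normalize the operator $\gamma$ on $\mathcal V_g$ so that $\gamma^N=1$. There are integers $a$ and $E'$ with*
$$\operatorname{Tr}\gamma\equiv\zeta^aE'\pmod{(1-\zeta)^\tau}. \tag{8}$$
*For $N=p$, the multiplicities of all $p$-th roots of unity other than $\zeta^a$ as eigenvalues of $\gamma$ are congruent to each other modulo $p^{\lfloor\tau/(p-1)\rfloor}$.*

For $N=p$, comparison with (4) gives $E'\equiv\dim\mathcal V_g$ mod $p$. In particular $\operatorname{Tr}\gamma\equiv\zeta^a\dim\mathcal V_g$ mod $p$ as soon as $g\ge3p-4$.

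The proof has two parts. We first evaluate the defect zero terms of (2) exactly. We then show by a topological argument that the sum of the other terms is highly divisible.

Let $\mathcal F$ be the fusion ring. Its characters are $\chi_q(b)=S_{bq}/S_{0q}$, and the handle element $\omega=\sum_b bb^*$ has $\chi_q(\omega)=\omega_q$. By (1), the coefficient of $b$ in $x\in\mathcal F$ is

$$x_b=\sum_q\chi_q(x)\chi_q(b^*)/\omega_q. \tag{9}$$

Write the order of $T$ as $L=L_pL'$, with $L_p$ a power of $p$ and $L'$ prime to $p$. We use the congruence and Galois properties of $\rho$ ([11] and [12, Theorem II]). They say that $\rho$ factors through $SL(2,\mathbb Z/L)=G_p\times SL(2,\mathbb Z/L')$ and has entries in $\mathbb Q(\zeta_L)$. Moreover, for $\sigma_l:\zeta_L\mapsto\zeta_L^l$,

$$\sigma_l(S)=\rho\begin{pmatrix}0&-l\\ l^{-1}&0\end{pmatrix}=P_lS, \tag{10}$$

where $P_l$ is a signed permutation matrix.

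It follows that $\sigma_l(S_{0q})/S_{0q}=\pm\chi_q(b_l)$, with the sign and the primary $b_l$ independent of $q$. These ratios are algebraic integers for all $l$, hence units. Thus the conjugates of $\omega_q$ are associates, a special case of [13], and the Galois action on the characters preserves $I_0$. This shows that $E$ is rational and $p$-integral.

We need an analogue of the Brauer–Nesbitt vanishing theorem for characters of defect zero:

$$S_{bq}=0\quad\text{if } q\in I_0\text{ and } p\text{ divides the order of }\theta_b. \tag{11}$$

The category has a split form over a number field $F$ [14]. For any object $W$ and $n=p^m$, consider the operator on $W^{\otimes n}$ that twists the first factor and braids it past all the others. This is the braided form of the rotation in [8]. Its $n$-th power is the twist of $W^{\otimes n}$, so it acts on $\operatorname{Hom}(b,W^{\otimes n})$ by a matrix over $F$ whose $n$-th power is $\theta_b$.

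Every eigenvalue of this matrix is a root of unity of order divisible by $p^{m+1}$. Hence the degree of every irreducible factor of its characteristic polynomial over $F$ has valuation at least $m-v([F:\mathbb Q])$. The dimension of $\operatorname{Hom}(b,W^{\otimes n})$ therefore tends to zero $p$-adically.

Apply (9) to $W^{\otimes n}$, and let $m\to\infty$ through multiples of the residue degree of $\mathbb Q(\zeta_L)$ at $p$. This gives

$$\sum_{q'}[\chi_{q'}(W)]\,\chi_{q'}(b^*)/\omega_{q'}=0,$$

where $[\,\cdot\,]$ is the Teichmüller representative of the residue class. The functions $W\mapsto[\chi_{q'}(W)]$ are multiplicative. By Dedekind's lemma, the coefficients sum to zero over each class of labels defining the same function. A label $q\in I_0$ is alone in its class, because the element $\omega_q^{-1}\sum_{b'}\chi_q(b'^*)\,b'$ is $v$-integral and takes the value 1 under $\chi_q$ and 0 under all other characters. So $\chi_q(b^*)=0$, which proves (11).

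Let $\epsilon\equiv1$ mod $L_p$ and $\epsilon\equiv0$ mod $L'$. Then $\rho(G_p)$ is generated by $T^\epsilon$ and $S^{-1}T^\epsilon S$. For $q\in I_0$, the basis vector labelled by $q$ is an eigenvector of the first generator. By (11) it is also an eigenvector of the second, with eigenvalue $t_0^\epsilon$.

Thus $G_p$ acts on this vector by a character $\psi$. Since the two generators are conjugate, $\psi$ takes the value $t_0^\epsilon$ on both and does not depend on $q$. By unitarity of $\rho$, the $q$-th row of $\rho(A)$ equals $\psi(AA'^{-1})$ times that of $\rho(A')$ whenever $A\equiv A'$ mod $L'$.

Choose $\mu$ with $\mu N\equiv1$ mod $L'$ and put $\mu_i=\mu N/n_i$. Choose $l_i\equiv n_i$ mod $L'$ with $l_i\equiv1$ mod $L_p$. The matrix $A_i$ defining $\Lambda(a_i/n_i)$ is congruent mod $L'$ to

$$A_i'=\begin{pmatrix}1&a_i\mu_i\\0&1\end{pmatrix}\begin{pmatrix}0&-l_i^{-1}\\ l_i&0\end{pmatrix}\begin{pmatrix}1&k_i\mu_i\\0&1\end{pmatrix}.$$

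With (10), this gives for $q\in I_0$

$$\Lambda_{q0}(a_i/n_i)=\psi(A_iA_i'^{-1})\;t_q^{(\mu N-1)a_i/n_i}\;t_0^{(\mu N-1)k_i/n_i}\;\sigma^{e_i}(S_{q0}).$$

The powers of $t_q$ cancel in the product over $i$. The defect zero terms of $\mathcal D(\gamma)$ therefore add up to $uE$, where

$$u=t_0^{(\mu N-1)\sum k_i/n_i}\prod_i\psi(A_iA_i'^{-1}). \tag{12}$$

If $I_0$ is empty, then $E=0$ and we take $u=1$. Otherwise, for $p\ge5$ the group $G_p$ is perfect, so $\psi=1$ and $t_0^{L'}=1$. Then $c$ is $p$-integral, and $\tilde c=(1-\mu N)c/24$ is an integer congruent to $c/24$ mod $N$. This gives the stated form of $u$.

If $v(\omega_0)=0$, every primary has defect zero, because $\omega_0=\omega_q\chi_0(q)^2$. Then $\mathcal D(\gamma)=uE$, and $\pm E$ is an ordinary Verlinde number (1). This case is essentially contained in [11].

We turn to the topological part. Fix $j$ as in (6), and put $h=g-2j$ and $d=\lfloor h/3\rfloor$. The only property of the fusion ring that we need is

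$$\omega^{2j+H}\equiv\omega^{2j}\pmod{p^j\mathcal F}\qquad\text{for all sufficiently divisible }H>0. \tag{13}$$

To see this, note that the vacuum coefficient $(\omega x)_0$ is the trace of multiplication by $x$. If $x$ is nilpotent in $\mathcal F/p$, then $(\omega xy)_0\equiv0$ for all $y$, so $\omega x\equiv0$. Now split the finite ring $\mathcal F/p^j$ into local factors. In a factor where $\omega$ is a unit, $\omega^H=1$. In any other factor $\omega$ is nilpotent, so $\omega^2$ is divisible by $p$ and $\omega^{2j}=0$. This proves (13).

Let $M_g$ and $M_{h,1}$ be the mapping class groups of a closed and of a one-holed surface. The spaces $\mathcal V_g$ and $\mathcal V_h(b)$ are linear representations of central extensions of these groups by $\mathbb Z$. The generator acts as $e^{2\pi ic/8}$, compatibly with gluing [15]. Enlarge each extension to one by $\mathbb R$, and let $y\in\mathbb R$ act as $e^{2\pi icy/8}$.

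Since $\mathbb R$ is contractible, the enlarged groups have classifying spaces $BM_g$ and $BM_{h,1}$. The blocks thus define vector bundles on these spaces. Every finite subgroup of $M_g$ lifts uniquely to the enlarged group, and we use this lift to define $\operatorname{Tr}\gamma$. Another normalization with $\gamma^N=1$ would only change $a$ in (8).

Remove from $\Sigma$ a free orbit of $N$ discs, and glue in $N$ one-holed surfaces of genus $H$. We get a surface $\Sigma_H$ of genus $g+NH$ with an automorphism $\gamma_H$. It has the same monodromies as $\gamma$ and quotient genus $g^*+H$. We claim that

$$\operatorname{Tr}\gamma_H=w\,\mathcal D(\gamma_H)\qquad(H\ge0), \tag{14}$$

with a root of unity $w$ independent of $H$.

By [16, Theorem 4.1], the invariant of the mapping torus of $\gamma_H$ is $\mathcal D(\gamma_H)$ times a root of unity that does not involve the quotient genus. The trace of our lift is this invariant times $e^{2\pi icy/8}$. Here $y$ is a fixed rational combination of Maslov indices, formed from a Lagrangian in $H_1(\Sigma_H;\mathbb R)$ and the action of $\gamma_H$ [15].

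The new handles add an orthogonal summand to $H_1$, and we take a Lagrangian adapted to this splitting. A simultaneous reflection of the handles acts on the new summand as an antisymplectic involution. It commutes with $\gamma_H$ and preserves a suitable choice of the Lagrangian. The contribution of this summand to each Maslov index thus equals its own negative. So $y$ is independent of $H$, which proves (14).

Put $X=BM_g$, $X'=BM_{g+NH}$ and $Y=BM_{h,1}$. Gluing on one-holed surfaces of genus $2j$ and $2j+NH$ gives maps $\iota:Y\to X$ and $\iota':Y\to X'$. By factorization and (13),

$$\iota^*[\mathcal V_g]-\iota'^*[\mathcal V_{g+NH}]=\sum_b\big(\omega^{2j}-\omega^{2j+NH}\big)_b\,[\mathcal V_h(b)]\ \in\ p^jK^0(Y) \tag{15}$$

for sufficiently divisible $H$.

Let $B$ be the $2d$-skeleton of the infinite lens space $B\mathbb Z_N$, with one cell in each dimension. Its reduced homology is annihilated by $N$. The automorphisms $\gamma$ and $\gamma_H$ give maps $f:B\to X$ and $f':B\to X'$. To transfer (15) from $Y$ to $B$, we use three known results.

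- **Harer stability** [17, Theorems 1.1 and 1.2]. The map $\iota$ is surjective on integral homology in degrees $\le2h/3$ and bijective in degrees $\le(2h-2)/3$. Hence $H_m(X,Y)=0$ for $m\le2d$.
- **The Madsen–Weiss theorem** [18]. A bundle of closed oriented surfaces has a Pontryagin–Thom class in the $MTSO(2)$-cohomology of its base. Subtracting the class of the trivial bundle with the same fibre gives maps $\alpha:X\to Z$ and $\alpha':X'\to Z$, where $Z=\Omega_0^\infty MTSO(2)$. The map $\alpha'$ is a homology isomorphism in a range that tends to infinity with $H$.
- **Cutting and pasting.** If a bundle is glued from two bundles $P$ and $Q$ along their boundary, then the change in its Pontryagin–Thom class when $Q$ is replaced by $Q'$ does not depend on $P$. Indeed, by [19], $\Omega^\infty MTSO(2)$ is the loop space of the classifying space of the cobordism category. There $P$ and $Q$ are families of paths, and the class of $P\cup Q$ is their composite.

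Apply the last property over $Y$, with $P$ the universal bundle and $Q,Q'$ trivial. This gives $\alpha\iota\simeq\alpha'\iota'$.

Apply it next over $B$, with $Q$ consisting of $N$ discs and $Q'$ of $N$ one-holed tori, both permuted cyclically. Each step from $\Sigma_H$ to $\Sigma_{H+1}$ adds the same class $\delta$, so $\alpha'f'=\alpha f+H\delta$. The class $\delta$ lies in the reduced $MTSO(2)$-cohomology of $B$, which is killed by a power of $N$ by the Atiyah–Hirzebruch spectral sequence. Thus $\alpha f\simeq\alpha'f'$ for sufficiently divisible $H$.

Now pass to suspension spectra, with disjoint base points added. The cofibre of $\iota$ is $2d$-connected and $B$ has dimension $2d$. Hence $f\simeq\iota s$ for some stable map $s$ from $B$ to $Y$, and

$$\alpha'\iota's\simeq\alpha\iota s\simeq\alpha f\simeq\alpha'f'.$$

For large $H$ the cofibre of $\alpha'$ is $(2d+1)$-connected, so $\iota's\simeq f'$. Stable maps act additively on K-theory. Pulling (15) back along $s$ therefore gives

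$$f^*[\mathcal V_g]-f'^*[\mathcal V_{g+NH}]\in p^jK^0(B).$$

Both classes on the left come from representations of $\mathbb Z_N$. We have $K^0(B)=\mathbb Z[x]/(x^N-1,(1-x)^{d+1})$, where $x$ is the standard character. This is computed in [20, §2.7] for the lens space of dimension $2d+1$, whose top cell does not affect $K^0$. Evaluating at $x=\zeta$, we find

$$\operatorname{Tr}\gamma-\operatorname{Tr}\gamma_H\in\big(p^j,\ (1-\zeta)^{d+1}\big)\subset\mathbb Z[\zeta]. \tag{16}$$

For the best choice of $j$ this ideal is $(1-\zeta)^\tau$.

Finally, $\mathcal D(\gamma_H)$ is obtained from $\mathcal D(\gamma)$ by multiplying the $q$-th term of (2) by $\omega_q^H$. As $H$ runs through the factorials, $\omega_q^H$ tends $p$-adically to 1 for $q\in I_0$ and to 0 otherwise. So $\mathcal D(\gamma_H)\to uE$, and (7) follows from (14) and (16).

The limit $wuE$ of the traces lies in $\mathbb Z_p[\zeta]$. If $E\neq0$, then $wu$ is a root of unity in $\mathbb Q_p(\zeta)$, hence $\zeta^a$ times an element of $\mathbb Z_p$. This gives (8), which holds with $E'=0$ if $E=0$. For $N=p$, a sum $\sum_{m=0}^{p-1}c_m\zeta^m$ with integer coefficients is divisible by $p^k$ exactly when all $c_m$ are congruent mod $p^k$. The statement on multiplicities follows, and the theorem is proved.

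The linear growth of $\tau$ is the best possible. Take $N=p$ odd, three fixed points with $(a_1,a_2,a_3)=(1,1,-2)$, and any $g^*\ge1$. Then $g=pg^*+(p-1)/2$. In the $SU(p)$ theory at level one, $S_{0q}=p^{-1/2}$ and $\rho$ is projectively the Weil representation of $SL(2,\mathbb Z/p)$. Each $A_i$ is upper triangular mod $p$, so it multiplies the vacuum vector by a root of unity.

Only $q=0$ then contributes to (2), and $\mathcal D(\gamma)$ is a root of unity times $p^{g^*+1/2}$. Its valuation is not an integer. Its difference from any rational multiple of a root of unity therefore has valuation at most $g^*+\frac12$. For these genera no exponent larger than $(p-1)(g+\frac12)/p$ can hold in (7) or (8). By (6), this upper bound exceeds $\tau$ asymptotically by a factor of at most $3-1/p$.

As a first application, consider the curves $y^p=\prod_{i=1}^r(z-z_i)^{a_i}$ of [4], with $p\ge5$, $r\ge3$, $p\nmid a_i$ and $p\mid\sum a_i$. They have genus $(p-1)(r/2-1)$, and (7) reads

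$$\mathcal D_0\Big(\frac{a_1}p,\dots,\frac{a_r}p\Big)\equiv\zeta^{\tilde c\sum a_i^{-1}}\sum_{q\in I_0}S_{0q}^{2-r}\,\sigma(S_{0q})^r\pmod{(1-\zeta)^\tau}. \tag{17}$$

For large $r$, each branch point contributes a factor of at least $p^{1/7}$ to the modulus. To this precision the twisted dimension sees the exponents $a_i$ only through the single residue $\sum a_i^{-1}$ mod $p$.

Next consider the modular curve $\mathcal X(p)$ for $p\ge7$. It has genus $(p+2)(p-3)(p-5)/24$, and $PSL(2,p)$ acts linearly on its blocks by the lift chosen above. Let $\gamma$ be the class of $\begin{pmatrix}1&1\\0&1\end{pmatrix}$. It is conjugate to $\gamma^l$ for every square $l$ mod $p$, so $\operatorname{Tr}\gamma\in\mathbb Q(\sqrt{\pm p})$.

Apply $\zeta\mapsto\zeta^l$ to (8), with $l\neq1$ a square. We see that either $\zeta^a=1$ or $(1-\zeta)E'\equiv0$. In both cases $\operatorname{Tr}\gamma\equiv E'$ mod $(1-\zeta)^\tau$. For $p\ge11$ we have $\tau>(p-1)/2$, and valuations on the quadratic field are multiples of $\frac12$. Hence

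$$\operatorname{Tr}\gamma\equiv\dim\mathcal V_g\pmod p\qquad(p\ge11). \tag{18}$$

For $\mathcal X(11)$, the relation in [4] gives this only modulo $\sqrt{-11}$.

There is also a consequence for multiplicities. Only two irreducible characters of $PSL(2,p)$, both of degree $(p\pm1)/2$, distinguish $\gamma$ from $\gamma^\nu$ for a non-square $\nu$. If $m_1$ and $m_2$ are their multiplicities in $\mathcal V_g$, then $\operatorname{Tr}\gamma-\operatorname{Tr}\gamma^\nu=\pm(m_1-m_2)\sqrt{\pm p}$. Both traces are congruent to $E'$, so

$$m_1\equiv m_2\pmod{p^{\lceil\tau/(p-1)-1/2\rceil}}. \tag{19}$$

The exponent grows like $p^2/72$. The first cases are listed in Table 1.

| $p$ | genus | $\tau$ | divisor of $m_1-m_2$ |
|---|---|---|---|
| 11 | 26 | 9 | $11$ |
| 13 | 50 | 16 | $13$ |
| 17 | 133 | 43 | $17^3$ |
| 19 | 196 | 63 | $19^3$ |
| 23 | 375 | 122 | $23^6$ |

*Table 1: Congruences for the conformal blocks of $\mathcal X(p)$, valid in every RCFT.*

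These relations cannot follow from character theory alone. For the representation on holomorphic differentials with $p\equiv3$ mod 4, Hecke [21] showed that $|m_1-m_2|$ is the class number of $\mathbb Q(\sqrt{-p})$, which is 1 for $p=11$.

In his study of $\mathcal X(11)$, Varga was led by numerical evidence to conjecture that, in every genus,

$$\mathcal D_{g^*}\Big(\frac1{11},\frac1{11},\frac1{11},\frac2{11},\frac6{11}\Big)=\mathcal D_{g^*}\Big(\frac1{11},\frac3{11},\frac4{11},\frac5{11},\frac9{11}\Big). \tag{20}$$

Both lists are closed under inversion mod 11, so our labelling agrees with his. The two sides belong to automorphisms of the same signature in genus $11g^*+15$, and both have $\sum k_i\equiv0$ mod 11. They therefore have the same $E$, and $u=1$. By the theorem, *(20) always holds modulo $(1-\zeta)^\tau$, and it holds exactly whenever the global dimension is prime to 11.*

Without that hypothesis, (20) can fail for every $g^*\ge0$. Let $G=\mathbb Z_{23}\rtimes\mathbb Z_{11}$ be the non-abelian group of order 253, and write $\bar x$ for the image of $x$ in $\mathbb Z_{11}$. Consider the double of $G$ twisted by the standard generator of $H^3(\mathbb Z_{11},U(1))$, which is realized by an RCFT [22]. With $c=0$, its twisted dimensions are the Dijkgraaf–Witten invariants of the corresponding Seifert manifolds [23].

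Such an invariant is $|G|^{-1}$ times a weighted count of the solutions in $G$ of

$$x_i^{11}z^{a_i}=1,\qquad\prod_{m=1}^{g^*}[y_m,y_m']\;x_1\cdots x_5=1,$$

where the fibre $z$ commutes with all other generators. There are three cases.

- If $z$ has order 11 there are no solutions, as $G$ has no element of order 121.
- If $z$ has order 23, all generators lie in $\mathbb Z_{23}$. These solutions have weight 1, and there are $22\cdot23^{2g^*}$ of them on either side of (20).
- If $z=1$, the weight is given by the linking form of the Seifert manifold and equals $\zeta^{\sum k_i\bar x_i^2}$. The opposite orientation conjugates all weights.

By the Frobenius formula, the solutions with $z=1$ contribute

$$\sum_{\chi\in\operatorname{Irr}G}\Big(\frac{|G|}{\chi(1)}\Big)^{2g^*-2}\prod_{i=1}^5\ \sum_{x^{11}=1}\zeta^{k_i\bar x^2}\frac{\chi(x)}{\chi(1)}.$$

The two characters of degree 11 vanish outside $\mathbb Z_{23}$, so their terms do not depend on the $k_i$. For the linear character $x\mapsto\zeta^{s\bar x}$ the inner sum is $1+23U_{k_i}(s)$, where $U_k(s)=\sum_{y\neq0}\zeta^{ky^2+sy}$. For $k+k'\not\equiv0$ mod 11 we have

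$$\sum_sU_k(s)=0,\qquad\sum_sU_k(s)U_{k'}(s)=11\Big(\Big(\frac{k+k'}{11}\Big)\sqrt{-11}-1\Big).$$

For $\{1,3,4,5,9\}$ the ten pair sums run through all non-zero residues, so their Legendre symbols add up to 0. For $\{1,1,1,2,6\}$ the pair sums are 2, 3 and 7, each three times, and 8 once. Their symbols add up to $-4$. The difference of the two sides of (20) is thus $253^{2g^*-2}\Delta$, where

$$\Delta\equiv-44\cdot23^2\sqrt{-11}\pmod{23^3}.$$

In particular it is never zero.

To summarize, a twisted dimension of prime power order splits into two parts. The defect zero part depends only on the signature, apart from an explicit phase. The remainder is divisible by a power of $p$ proportional to the genus. This strengthens the congruence (4) for every automorphism of prime order in large genus, gives the relations (17)–(19) for the curves considered here, and explains why (20) holds in many theories although it is false in general. The exact rate of growth of the modulus remains open. For odd prime order it lies between $(p-1)/(3p-1)$ and $(p-1)/p$ powers of $1-\zeta$ per unit of genus.

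## References

[1] E. Verlinde, Nucl. Phys. B300 (1988) 360.

[2] P. Bantay and P. Vecsernyés, *Mapping class group representations and generalized Verlinde formula*, hep-th/9506186.

[3] P. Bantay, *On generalizations of Verlinde's formula*, hep-th/0007164.

[4] T. Varga, *Generalized Verlinde formulae for some Riemann surface automorphisms*, hep-th/0309247.

[5] J. E. Andersen, *The Witten–Reshetikhin–Turaev invariants of finite order mapping tori I*, arXiv:1104.5576.

[6] P. M. Gilmer, *Quantum invariants of periodic three-manifolds*, math/9902122; Q. Chen and T. Le, *Quantum invariants of periodic links and periodic 3-manifolds*, math/0408358.

[7] T. Cochran and P. Melvin, *Quantum cyclotomic orders of 3-manifolds*, Topology 40 (2001) 95; P. M. Gilmer and G. Masbaum, *Integral lattices in TQFT*, Ann. Sci. École Norm. Sup. 40 (2007) 815.

[8] S.-H. Ng and P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, arXiv:0806.2493.

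[9] C. Teleman, *The structure of 2D semi-simple field theories*, arXiv:0712.0160.

[10] I. Madsen and U. Tillmann, Invent. Math. 145 (2001) 509; O. Randal-Williams, *Mumford–Morita–Miller classes in generalised cohomology theories*, arXiv:2610.01888.

[11] P. Bantay, *The kernel of the modular representation and the Galois action in RCFT*, Commun. Math. Phys. 233 (2003) 423.

[12] C. Dong, X. Lin and S.-H. Ng, *Congruence property in conformal field theory*, arXiv:1201.6644.

[13] V. Ostrik, *On formal codegrees of fusion categories*, Math. Res. Lett. 16 (2009) 895.

[14] O. Davidovich, T. Hagge and Z. Wang, *On arithmetic modular categories*, arXiv:1305.2229.

[15] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter (1994), Ch. IV; B. Bakalov and A. Kirillov, *Lectures on Tensor Categories and Modular Functors*, AMS (2001), Ch. 5.

[16] S. K. Hansen, *Reshetikhin–Turaev invariants of Seifert 3-manifolds and a rational surgery formula*, math/0111057.

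[17] N. Wahl, *Homological stability for mapping class groups of surfaces*, arXiv:1006.4476. The theorem is Harer's, with ranges improved by Ivanov, Boldsen and Randal-Williams.

[18] I. Madsen and M. Weiss, Ann. of Math. 165 (2007) 843.

[19] S. Galatius, I. Madsen, U. Tillmann and M. Weiss, Acta Math. 202 (2009) 195.

[20] M. F. Atiyah, *K-Theory*, Benjamin (1967).

[21] E. Hecke, Abh. Math. Sem. Univ. Hamburg 6 (1928) 235.

[22] D. E. Evans and T. Gannon, *Reconstruction and local extensions for twisted group doubles, and permutation orbifolds*, Trans. Amer. Math. Soc. 375 (2022).

[23] R. Dijkgraaf and E. Witten, Commun. Math. Phys. 129 (1990) 393; V. Turaev and A. Virelizier, *Monoidal Categories and Topological Field Theory*, Birkhäuser (2017).
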